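# A short proof of global existence for the one-dimensional Brenner–Navier–Stokes–Fourier system with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eo, Eun and Kang proved that the one-dimensional Brenner–Navier–Stokes–Fourier system has global classical solutions for arbitrarily large data in $H^k(\mathbb R)$, $k\ge3$. Their proof bounds the specific volume by two De Giorgi iterations. We give a short, self-contained proof by elementary energy estimates. The main observation is that, where the gas is hot, the entropy dissipation controls the pressure before any pointwise bound on the volume is known. The proof also covers $k=1,2$, gives pointwise bounds independent of time, and shows convergence to equilibrium.

## 1. Introduction

In Lagrangian mass coordinates, Brenner's model [2] of a viscous, heat-conducting ideal gas reads

$$
\begin{aligned}
v_t-u_x&=\tau\Big(\frac{v_x}{v}\Big)_x,\\
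u_t+p_x&=\mu\Big(\frac{u_x}{v}\Big)_x,\\
c_v\theta_t+pu_x&=\kappa\Big(\frac{\theta_x}{v}\Big)_x+\mu\frac{u_x^2}{v},
\end{aligned}
\qquad p=\frac{R\theta}{v},\quad c_v=\frac{R}{\gamma-1}. \tag{1.1}
$$

Here $v$ is the specific volume, $u$ the volume velocity and $\theta$ the temperature. The constants $R,\tau,\mu,\kappa>0$ and $\gamma>1$ are arbitrary.

**Theorem 1.** *Let $k\ge1$ be an integer, and suppose that*
$$(v_0-1,u_0,\theta_0-1)\in H^k(\mathbb R),\qquad \inf v_0>0,\qquad \inf\theta_0>0 .$$

*(i) System (1.1) has a unique solution on $[0,\infty)\times\mathbb R$ with these data such that $v>0$ and*
$$(v-1,u,\theta-1)\in C([0,T];H^k)\cap L^2(0,T;H^{k+1})\quad\text{for every }T>0. \tag{1.2}$$
*The solution is classical if $k\ge3$. It satisfies*
$$C^{-1}\le v\le C,\qquad C^{-1}(1+t)^{-1}\le\theta\le C,$$
*where $C$ depends only on $R,\gamma,\tau,\mu,\kappa$, $\|(v_0-1,u_0,\theta_0-1)\|_{H^1}$, $\inf v_0$ and $\inf\theta_0$.*

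*(ii) Moreover, $\theta\ge C^{-1}$ for a constant of the same kind, and $\|(v-1,u,\theta-1)(t)\|_{L^\infty}\to0$ as $t\to\infty$.*

### Previous results

Eo, Eun and Kang [3, Theorem 1.1] proved part (i) for $k\ge3$, with positive upper and lower bounds on $v$ and $\theta$ that depend on $T$. To my knowledge, theirs is the only earlier proof.

For boundary value problems for versions of Brenner's model, Feireisl and Vasseur [4] constructed global weak solutions in several dimensions, and Sun, Fan and Nakamura [9] constructed global strong solutions on a bounded interval.

For the classical system ($\tau=0$), large-data existence goes back to Kazhikhov and Shelukhin [7], and the analogue of (ii) is due to Li and Liang [8]. That theory rests on a representation formula for $v$ derived from $v_t=u_x$, an identity which fails for (1.1).

### What is new

The main difficulty is to bound $v$ and $1/v$. We do this with the elementary inequality

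$$
\int_{\mathbb R}\frac{(\theta-2)_+^2}{v}\,dx\le 2\Big(\int_{\{\theta>2\}}\theta\,dx\Big)^2\int_{\mathbb R}\Big(\frac{v_x^2}{v^3}+\frac{\theta_x^2}{v\theta^2}\Big)dx. \tag{1.3}
$$

The first integral on the right is bounded by the entropy, and the second by the entropy dissipation. The left side is exactly what is needed to bound $\iint u_x^2/v$. This in turn bounds $(\log v)_x$ in $L^\infty_tL^2_x$, and hence $v$ and $1/v$ together.

The two proofs compare as follows.

| Task | In [3] | Here |
|---|---|---|
| Bounds on $v$ and $1/v$ | Two De Giorgi iterations, each with a preliminary level-set estimate | Inequality (1.3) and two energy identities |
| $H^1$ bounds on $u$ and $\theta$ | An $L^1_tL^\infty_x$ bound on $\theta$, a coupled estimate for the total energy and $u^4$, then successive derivative estimates | One Gronwall inequality |
| $H^k$ regularity | Energy and commutator estimates at every order, both locally and globally in time | The $H^1$ uniqueness estimate applied to translates |

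The cases $k=1,2$, the time-independent bounds and part (ii) are by-products which appear to be new. No result of [3] is used.

Several ingredients are known, and we prove them again for completeness.

- The entropy identity and the differential inequality for $(\log v)_x$ appear in [3, Lemmas 3.1 and 3.8]. There the latter is used only after $v$ has been bounded.
- Bounding $v$ through the entropy and $\|(\log v)_x\|_{L^2}$ is an idea of Kanel' [6].
- The completion of the square in Lemma 3 comes from [7]. Multipliers supported in $\{\theta>2\}$ were used in [8].
- The proof of (1.3) modifies a classical estimate of $\sqrt\theta$, which requires an upper bound on $v$ (see [3, Lemma 3.5]). Estimating a truncation of $\sqrt{\theta/v}$ instead removes that requirement.
- The local theory uses the standard method of frozen coefficients, together with difference quotients in the spirit of Angenent's parameter trick [1].

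## 2. Preliminaries

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\mathbb R)$ and $L^\infty(\mathbb R)$. Integrals without limits are over $x\in\mathbb R$. Recall that
$$\|f\|_\infty^2\le\|f\|\,\|f_x\|\qquad\text{for }f\in H^1(\mathbb R). \tag{2.1}$$

We work with scalar or vector functions in the space
$$X_T=H^1(0,T;L^2)\cap L^2(0,T;H^2)\subset C([0,T];H^1),$$
with the norm
$$\|z\|_{X_T}^2=\sup_{t\le T}\|z\|_{H^1}^2+\int_0^T\big(\|z_t\|^2+\|z_{xx}\|^2\big)\,dt .$$
Functions in $C([0,T];H^1)$ are bounded and continuous, and tend to $0$ as $|x|\to\infty$, uniformly in $t$.

For $z\in X_T$, the function $\|z_x\|^2$ is absolutely continuous in $t$, with derivative $-2\int z_tz_{xx}$. Let $a$ be bounded above and below by positive constants. Young's inequality then gives our basic energy inequality:
$$z_t=az_{xx}+g\quad\Longrightarrow\quad\frac{d}{dt}\|z_x\|^2+\int az_{xx}^2\le\int\frac{g^2}{a}. \tag{2.2}$$

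Put $w=\log v$ and $W=(w,u,\theta-1)$. By the chain rule and (2.1), condition (1.2) with $v>0$ is equivalent to the same regularity for $W$. System (1.1) becomes

$$
\begin{aligned}
v\,w_t&=\tau w_{xx}+u_x,\\
v\,u_t&=\mu u_{xx}-\mu w_xu_x-R\theta_x+R\theta w_x,\\
c_vv\,\theta_t&=\kappa\theta_{xx}-\kappa w_x\theta_x+\mu u_x^2-R\theta u_x,
\end{aligned}
\qquad v=e^w. \tag{2.3}
$$

The following local theory holds for a general class of parabolic systems. It is proved in Section 5.

**Proposition 2.** *System (2.3) has the following properties.*

*(a) For every $M$ there is $T>0$ such that each datum with $\|W_0\|_{H^1}\le M$ has a solution in $X_T$.*

*(b) For any $T>0$, two solutions $V,\tilde V\in X_T$ of norm at most $N$ satisfy*
$$\|V-\tilde V\|_{X_T}\le C(N,T)\,\|V(0)-\tilde V(0)\|_{H^1}.$$

*(c) If $W\in X_T$ is a solution and $W(0)\in H^k$, then $\partial_x^jW\in X_T$ for $0\le j\le k-1$.*

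We also need the usual minimum principle.

**Lemma 3.** *Let $W\in X_T$ solve (2.3), and put $K=\frac{R^2}{4\mu c_v}\sup_{[0,T]\times\mathbb R}v^{-1}$. If $\theta(s,\cdot)\ge m_0$ for some $s\in[0,T]$ and $m_0\in(0,1)$, then*
$$\theta(t,\cdot)\ge m(t):=\frac1{m_0^{-1}+K(t-s)}\qquad\text{for }s\le t\le T.$$

*Proof.* Completing the square gives
$$\theta_t-\frac{\kappa}{c_v}\Big(\frac{\theta_x}v\Big)_x=\frac{\mu u_x^2-R\theta u_x}{c_vv}\ge-K\theta^2,$$
while $m'=-Km^2$. Subtract, and multiply by $z=(m-\theta)_+$, which has compact support because $m\le m_0<1$. This gives
$$\frac12\frac d{dt}\|z\|^2\le K\int(\theta^2-m^2)z\le K\|\theta+m\|_\infty\|z\|^2 .$$
Since $z(s)=0$, Gronwall's inequality gives $z=0$. ∎

## 3. The a priori estimate

In Sections 3 and 4, $C$ and $c$ denote positive constants depending only on the quantities listed in Theorem 1. In particular, they do not depend on $T$.

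**Proposition 4.** *Let $W\in X_T$ solve (2.3) with data as in Theorem 1. Then*
$$\sup_{t\le T}\|W\|_{H^1}^2+\int_0^T\|W_x\|_{H^1}^2\,dt\le C. \tag{3.1}$$

*Proof.* By Lemma 3 and the boundedness of $W$, the functions $v^{\pm1}$ and $\theta^{\pm1}$ are positive and bounded on $[0,T]\times\mathbb R$. We use this only to justify the computations. All multipliers below belong to $H^1(\mathbb R)$, and $W(t)\in H^2$ for almost every $t$, so no boundary terms arise.

**Step 1: Entropy.** Let $\Phi(z)=z-1-\log z\ge0$, and set
$$\eta=R\Phi(v)+\frac{u^2}2+c_v\Phi(\theta),\qquad D(t)=\int\frac1v\Big(R\tau w_x^2+\mu\frac{u_x^2}\theta+\kappa\frac{\theta_x^2}{\theta^2}\Big).$$
Multiply the three equations (1.1) by $R(1-1/v)$, $u$ and $1-1/\theta$, add, and integrate. The terms
$$R(1-1/v)u_x-up_x-(1-1/\theta)pu_x=\big((R-p)u\big)_x$$
integrate to zero, and the remaining terms give $\frac d{dt}\int\eta+D=0$. Hence
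$$\sup_{t\le T}\int\eta+\int_0^TD\,dt\le C. \tag{3.2}$$

Let $\Omega=\Omega(t)=\{x:\theta(t,x)>2\}$. Since $\Phi(\theta)\ge c\theta$ for $\theta\ge2$, and $\Phi(e^w)\ge c$ for $|w|\ge1$, we have
$$\int_\Omega\theta+|\Omega|+|\{|w|>1\}|\le C. \tag{3.3}$$
Integrating the derivatives of $(|w|-1)_+$ and $(\theta-2)_+$ and using Cauchy–Schwarz, we deduce that
$$\|w\|_\infty\le1+C\|w_x\|,\qquad\|\theta\|_\infty\le2+C\|\theta_x\|. \tag{3.4}$$

**Step 2: The key inequality.** At a fixed time, consider the compactly supported $H^1$ function
$$f=\frac{(\sqrt\theta-\sqrt2)_+}{\sqrt v}.$$
Its derivative satisfies
$$|f_x|\le\frac{\sqrt\theta\,\mathbf 1_\Omega}{2}\cdot\frac1{\sqrt v}\Big(\frac{|\theta_x|}\theta+|w_x|\Big).$$
By Cauchy–Schwarz,
$$\|f\|_\infty^2\le\Big(\int|f_x|\Big)^2\le\frac12\Big(\int_\Omega\theta\Big)\int\frac1v\Big(\frac{\theta_x^2}{\theta^2}+w_x^2\Big).$$
Also $(\theta-2)_+^2/v=(\sqrt\theta+\sqrt2)^2f^2\le4\|f\|_\infty^2\,\theta\mathbf 1_\Omega$. Integrating this proves (1.3). By (3.3),
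$$\int\frac{(\theta-2)_+^2}v\le CD. \tag{3.5}$$

**Step 3: The viscous dissipation.** Let $h(\theta)=\int_0^\theta(1-2/s)_+\,ds$, so that $0\le h(\theta)\le\theta\mathbf 1_\Omega$. Multiplying the third equation of (1.1) by $h'(\theta)=(1-2/\theta)_+$ gives
$$\mu\int h'(\theta)\frac{u_x^2}v=c_v\frac d{dt}\int h(\theta)+2\kappa\int_\Omega\frac{\theta_x^2}{v\theta^2}+R\int\frac{(\theta-2)_+u_x}v .$$
Add $2\mu\int u_x^2/(v\theta)$ to both sides. Since $h'(\theta)+2/\theta\ge1$, Young's inequality yields
$$\frac\mu2\int\frac{u_x^2}v\le c_v\frac d{dt}\int h(\theta)+2D+\frac{R^2}{2\mu}\int\frac{(\theta-2)_+^2}v .$$
Integrating in time and using (3.2), (3.3) and (3.5), we obtain
$$\int_0^T\!\!\int\frac{u_x^2}v\,dx\,dt\le C. \tag{3.6}$$

**Step 4: The specific volume.** Apply (2.2) to the first equation of (2.3), with $a=\tau/v$ and $g=u_x/v$:
$$\frac d{dt}\|w_x\|^2+\tau\int\frac{w_{xx}^2}v\le\frac1\tau\int\frac{u_x^2}v .$$
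By (3.6), $\|w_x\|\le C$. By (3.4), $\|w\|_\infty\le C$. Therefore
$$C^{-1}\le v\le C,\qquad\sup_{t\le T}\|w_x\|^2+\int_0^T\big(\|w_{xx}\|^2+\|u_x\|^2\big)\,dt\le C. \tag{3.7}$$

**Step 5: Velocity and temperature.** Put
$$\alpha=\|u_x\|^2,\qquad\beta=\|\theta_x\|^2,\qquad Q=\|\theta_x\|^2+\|\theta w_x\|^2 .$$
By (3.4), (2.1) and (3.7), for $z=u$ or $z=\theta$ and any $\varepsilon>0$,
$$\|\theta\|_\infty^2\le C(1+\beta),\qquad\|u_x^2\|^2\le\alpha^{3/2}\|u_{xx}\|,$$
$$\|w_xz_x\|^2\le C\|z_x\|\,\|z_{xx}\|\le\varepsilon\|z_{xx}\|^2+C\varepsilon^{-1}\|z_x\|^2 .$$
Apply (2.2) to the last two equations of (2.3), and take $\varepsilon$ small. We get
$$\alpha'+c\|u_{xx}\|^2\le C(\alpha+Q), \tag{3.8}$$
$$\beta'+c\|\theta_{xx}\|^2\le C\big(Q+\alpha^{3/2}\|u_{xx}\|+\alpha(1+\beta)\big). \tag{3.9}$$

There are two bounds for $Q$. Since $\|w_x\|\le C$, we have $Q\le C(1+\beta)$. Since $v\le C$, we also have $Q\le C\|\theta\|_\infty^2D\le C(1+\beta)D$. Together they give
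$$(1+\alpha)Q\le C(D+\alpha)(1+\beta).$$

Multiply (3.8) by $2(1+\alpha)$ and add (3.9). By Young's inequality, the term containing $\alpha^{3/2}\|u_{xx}\|$ is at most $c\alpha\|u_{xx}\|^2+C\alpha^2$, and the first summand is absorbed on the left. Thus $Y=(1+\alpha)^2+\beta$ satisfies
$$Y'+c\big(\|u_{xx}\|^2+\|\theta_{xx}\|^2\big)\le C(D+\alpha)\,Y .$$
By (3.2) and (3.7), $\int_0^T(D+\alpha)\,dt\le C$. Gronwall's inequality gives
$$\sup_{t\le T}Y+\int_0^T\big(\|u_{xx}\|^2+\|\theta_{xx}\|^2\big)\,dt\le C. \tag{3.10}$$

In particular $\theta\le C$, by (3.4). Together with $|w|\le C$, this implies $|W|^2\le C\eta$ and $\|W_x\|^2\le CD$. Now (3.2), (3.7) and (3.10) give (3.1). ∎

## 4. Proof of Theorem 1

**Part (i).** Proposition 2(a) provides a local solution. By Proposition 4, any solution in $X_T$ with the given data satisfies $\|W(T)\|_{H^1}\le C$. By Proposition 2(a), it extends to $[0,T+\delta]$ with $\delta>0$ independent of $T$. Repeating this gives a global solution, which satisfies (3.1) for every $T$.

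Proposition 2(c) gives (1.2). If $k\ge3$, then $W$, $W_x$ and $W_{xx}$ are continuous on $[0,\infty)\times\mathbb R$. By (2.3), so is $W_t$, and the solution is classical.

The bounds $C^{-1}\le v\le C$ and $\theta\le C$ follow from (3.1) and (2.1). Lemma 3, with $s=0$, $m_0=\min\{1/2,\inf\theta_0\}$ and $K\le C$, gives $\theta\ge C^{-1}(1+t)^{-1}$.

Finally, consider any solution in the class (1.2) with $v>0$. By (2.3) and (2.1), it has $W_t\in L^2(0,T;L^2)$, so $W\in X_T$. Uniqueness follows from Proposition 2(b).

**Part (ii).** By (2.1) and (3.1), $\int_0^\infty\|W\|_\infty^4\,dt\le C$. Hence the set of times at which $\inf_x\theta<1/2$ has measure at most a constant $C_1$. For every $t$, there is therefore a time $s\in[0,t]$ with $t-s\le C_1+1$ and $\theta(s,\cdot)\ge m_0$; if $t\le C_1+1$, take $s=0$. Lemma 3 started at $s$ gives $\theta(t,\cdot)\ge C^{-1}$.

By (2.3), (2.1) and (3.1), $\|W_t\|\le C\|W_x\|_{H^1}$. So both $\|W_x\|^2$ and its derivative $-2\int W_t\cdot W_{xx}$ are integrable on $(0,\infty)$. It follows that $\|W_x\|\to0$, and then $\|W\|_\infty\to0$ by (2.1). ∎

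## 5. Proof of Proposition 2

We prove the proposition for every system
$$W_t=A(W)W_{xx}+G(W,W_x),\qquad W(t,x)\in\mathbb R^n, \tag{5.1}$$
with the following two properties:

- $A$ is smooth on $\mathbb R^n$, and its values are diagonal matrices with positive diagonal entries.
- $G(W,P)$ is a polynomial of degree at most two in $P$, with coefficients smooth in $W\in\mathbb R^n$, and $G(0,0)=0$.

System (2.3) is of this form. In this section, constants may depend on $A$ and $G$. We write $L^2_T=L^2((0,T)\times\mathbb R)$.

**The linear problem.** Let $T\le1$, and let $a=a(x)$ satisfy $0<\lambda\le a\le\lambda^{-1}$. Every $z\in X_T$ satisfies
$$\|z\|_{X_T}\le C_\lambda\big(\|z(0)\|_{H^1}+\|z_t-az_{xx}\|_{L^2_T}\big). \tag{5.2}$$
Indeed, (2.2) bounds $z_x$ and $z_{xx}$. The bound on $z_t$ follows, and integration in time bounds $z$.

The map $z\mapsto(z(0),z_t-az_{xx})$ from $X_T$ to $H^1\times L^2_T$ is onto when $a=1$, since this is the heat equation. We use the method of continuity [5, Theorem 5.2]: if a segment of bounded linear operators between Banach spaces is uniformly bounded below and one endpoint is onto, then so is the other. Estimate (5.2) holds uniformly for the coefficients $1-s+sa$, $0\le s\le1$. Hence the map is an isomorphism for every such $a$.

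**The nonlinear terms.** For $y,z\in X_T$, inequality (2.1) and Cauchy–Schwarz in time give
$$
\begin{aligned}
\|z\|_{L^2_T}^2+\|z_x\|_{L^2_T}^2&\le T\|z\|_{X_T}^2,\\
\sup_{t\le T}\|z(t)-z(0)\|_\infty^2&\le2T^{1/2}\|z\|_{X_T}^2,\\
\big\||y_x|\,|z_x|\big\|_{L^2_T}^2&\le T^{1/2}\|y\|_{X_T}^2\|z\|_{X_T}^2 .
\end{aligned} \tag{5.3}
$$

Given $W_0\in H^1$, write (5.1) as $W_t-A(W_0)W_{xx}=F(W)$, where
$$F(V)=\big(A(V)-A(W_0)\big)V_{xx}+G(V,V_x).$$
Let $V,\tilde V\in X_T$ have norm at most $N$, with $V(0)=W_0$, and put $z=V-\tilde V$. Pointwise,
$$|F(V)|\le C_N\big(|V-W_0||V_{xx}|+|V|+|V_x|+|V_x|^2\big)$$
and
$$|F(V)-F(\tilde V)|\le C_N\Big(|V-W_0||z_{xx}|+|z|\big(1+|\tilde V_x|^2+|\tilde V_{xx}|\big)+|z_x|\big(1+|V_x|+|\tilde V_x|\big)\Big).$$
For $T\le1$, (5.3) therefore gives
$$
\begin{aligned}
\|F(V)\|_{L^2_T}&\le C_NT^{1/4},\\
\|F(V)-F(\tilde V)\|_{L^2_T}&\le C_N\big(T^{1/4}\|z\|_{X_T}+\|z(0)\|_{H^1}\big).
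\end{aligned} \tag{5.4}
$$

**Proof of (a).** Applied componentwise, (5.2) holds for the coefficient $A(W_0)$ with a constant $L$ depending only on $M$. Put $N=L(M+1)$ and
$$B=\{V\in X_T:\ V(0)=W_0,\ \|V\|_{X_T}\le N\}.$$
This set is closed. It is nonempty because it contains the solution of the homogeneous linear problem.

Map $V\in B$ to the solution $W$ of $W_t-A(W_0)W_{xx}=F(V)$ with $W(0)=W_0$. By (5.2) and (5.4), this map is a contraction of $B$ into itself once $T$ is small in terms of $M$. Its fixed point solves (5.1).

**Proof of (b).** Take $W_0=V(0)$. The difference $z=V-\tilde V$ satisfies $z_t-A(W_0)z_{xx}=F(V)-F(\tilde V)$. For $\delta\le\min\{1,T\}$, (5.2) and (5.4) give
$$\|z\|_{X_\delta}\le C_N\big(\|z(0)\|_{H^1}+\delta^{1/4}\|z\|_{X_\delta}\big).$$
If $\delta$ is small in terms of $N$, the last term is absorbed. Repeating this on finitely many consecutive intervals proves (b).

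**Proof of (c).** We use induction on $k$, for all systems (5.1) at once. The case $k=1$ is trivial, so let $k\ge2$.

The translate $W^\xi(t,x)=W(t,x+\xi)$ is a solution with the same norm as $W$. By (b),
$$\Big\|\frac{W^\xi-W}\xi\Big\|_{X_T}\le C\Big\|\frac{W^\xi(0)-W(0)}\xi\Big\|_{H^1}\le C\|W(0)\|_{H^2},$$
with $C$ independent of $\xi\neq0$. The space $X_T$ is a Hilbert space under an equivalent norm. Letting $\xi\to0$ and using weak compactness, we find that $Z:=W_x\in X_T$.

Differentiating (5.1) in $x$ gives
$$Z_t=A(W)Z_{xx}+\big(A'(W)Z\big)Z_x+G_W(W,Z)Z+G_P(W,Z)Z_x .$$
So $(W,Z)\in X_T$ solves a system of the form (5.1) in $\mathbb R^{2n}$, with datum in $H^{k-1}$. By the induction hypothesis, $\partial_x^j(W,Z)\in X_T$ for $j\le k-2$. This is (c). ∎

## References

[1] S. B. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.

[2] H. Brenner, *Fluid mechanics revisited*, Physica A 370 (2006), 190–224.

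[3] S. Eo, N. Eun and M.-J. Kang, *Global existence of classical solutions to Brenner–Navier–Stokes–Fourier system for large data*, arXiv:2605.07350 (2026).

[4] E. Feireisl and A. Vasseur, *New perspectives in fluid dynamics: mathematical analysis of a model proposed by Howard Brenner*, in New Directions in Mathematical Fluid Mechanics, Birkhäuser, 2010, 153–179.

[5] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[6] Ya. I. Kanel', *On a model system of equations of one-dimensional gas motion*, Differential Equations 4 (1968), 374–380.

[7] A. V. Kazhikhov and V. V. Shelukhin, *Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas*, J. Appl. Math. Mech. 41 (1977), 273–282.

[8] J. Li and Z. Liang, *Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier–Stokes system in unbounded domains with large data*, Arch. Ration. Mech. Anal. 220 (2016), 1195–1208; arXiv:1404.2214.

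[9] J. Sun, J. Fan and G. Nakamura, *Existence of smooth global solutions for a 1-D modified Navier–Stokes–Fourier model*, Electron. J. Differential Equations 2012, No. 186, 1–6.
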